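\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\Id}{\mathds 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title[A short derivation of fixed-mass Gibbs measures]{A short derivation of fixed-mass Gibbs measures from bosonic canonical ensembles}
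\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh and Rougerie proved that the canonical Gibbs state of a trapped 1D Bose gas, at a temperature proportional to the particle number, converges to a non-linear Gibbs measure conditioned on the $L^2$ mass. We give a short proof of their theorem. It combines three standard trace inequalities with an exact formula for the free canonical state as an average of product states. The argument covers all traps $|x|^s$ with $s>2$, instead of $s>6$, and it allows the interaction to contain a finite measure of either sign.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When $N$ trapped bosons are held at a temperature of order $N$ and coupled with a strength of order $1/N$, each fixed one-body mode carries a macroscopic number of particles. The gas should then behave as a random classical field, whose law is the Gibbs measure of a non-linear Schr\"odinger (NLS) equation. This has been established in several settings.

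\medskip
\noindent\textbf{Grand-canonical ensembles, repulsive interactions.} The first derivations are in~\cite{LNR15,FKSS17}. The renormalized measures in two and three dimensions were obtained in~\cite{LNR21,FKSS22}.

\medskip
\noindent\textbf{Grand-canonical ensembles, attractive interactions.} Here the particle number has to be cut off, see~\cite{RS,LNZ,Lu}.

\medskip
\noindent\textbf{Canonical ensembles.} At fixed particle number the limit measure lives on a sphere of $L^2$, as in~\cite{OQ}, and attraction needs no cut-off. Dinh and Rougerie~\cite{DR} derived this measure in 1D, for traps $|x|^s$ with $s>6$.

\medskip

Our purpose is to simplify the proof of the last result. To our knowledge the only available proof is the original one. It reaches the free canonical state through an auxiliary ensemble with penalized particle number and exchanges two limits with the help of a combinatorial lemma. Interactions are then handled by an energy cut-off, correlation inequalities, a comparison between ensembles and the quantum de Finetti theorem. We obtain the convergence of the free energy and of the density matrices without any of these steps, and we use no lemma from~\cite{DR}.

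Our starting point is that a free Bose gas is \emph{exactly} a Gaussian mixture of coherent states. This goes back to Glauber and Sudarshan~\cite{Gla,Sud}, and Heller and Strunz~\cite{HS} applied it to the ideal gas at fixed particle number. For grand-canonical states, Liang~\cite{Lia1,Lia2} has developed a variational method based on such upper symbols and on relative entropy. L\"u~\cite{Lu} has used the same mixture, split according to the particle number, to build trial states for attractive gases. These works are the closest to ours in method, and our trial state is the fixed-$N$ version of the one in~\cite{Lu}. To treat a sharp constraint on the particle number, together with singular and attractive potentials, we add

\medskip
\noindent $\bullet$ a parametrization in which the quantum and classical free ensembles are explicit functions of the same Gaussian variables. Fixing $N$ then amounts to drawing the mass from a Gamma distribution, and the free limit follows by continuity.

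\medskip
\noindent $\bullet$ a free-energy lower bound that smooths the interaction at the sole cost of a small change of temperature, and then reduces to an estimate for independent particles.

\medskip
\noindent $\bullet$ a proof in a few lines of the exponential integrability needed for attractive interactions, uniform in the temperature.

\section{Main results}

Let $h=-\partial_x^2+|x|^s$ on $\gh=L^2(X)$, with $X=\R$ and $2<s<\infty$. The value $s=\infty$ is also allowed and stands for the Dirichlet Laplacian on $X=[0,1]$, in which case all functions are extended by zero to $\R$. We write $\norm{\cdot}$ for the $L^2$ norm and $\norm{\cdot}_p$ for the $L^p$ norm. Let $(u_j)_{j\geq1}$ be an orthonormal basis of eigenfunctions of $h$, with eigenvalues $0<\lambda_1\leq\lambda_2\leq\dots$ We only use that
\begin{equation}\label{eq:h}
\Tr h^{-1}<\infty,\qquad \norm{f'}^2\leq\langle f,hf\rangle ,
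\end{equation}
the form domain of $h$ being contained in $H^1(\R)$. The first property is where $s>2$ enters, see~\cite[Example~3.2]{LNR15}.

\begin{assumption}[\textbf{The pair potential}]\label{asum:w}\mbox{}\\
We have $w=w_1+w_2$, where $w_1$ is an even, finite, signed measure on $\R$, of total variation $\norm{w_1}_{\mathcal M}$, and $w_2\in L^\infty(\R)$ is real and even.
\end{assumption}

In~\cite{DR} the positive part of $w$ is a finite measure plus an $L^p$ function, and the negative part is in $L^p$ with $p>s/(s-2)$. Since $L^p\subset L^1+L^\infty$ for $1\leq p\leq\infty$, all these potentials satisfy Assumption~\ref{asum:w}.

\subsection{The two models}

Fix $m>0$ and $g\geq0$. On $\gh^N=L^2_{\rm sym}(X^N)$ consider
\[
H_{N,g}=\sum_{j=1}^Nh_{x_j}+\frac gN\sum_{1\leq i<j\leq N}w(x_i-x_j),
\]
understood as a quadratic form. More precisely, for $\Psi$ in the form domain of $H_{N,0}$ let
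\[
\rho_\Psi(z)=\int|\Psi(y+z,y,x_3,\dots,x_N)|^2\,dy\,dx_3\cdots dx_N ,
\]
and define $\tau_\Psi$ in the same way with $\partial_{x_1}\Psi$ in place of $\Psi$. Then $\rho_\Psi$ is absolutely continuous. The Cauchy-Schwarz inequality and~\eqref{eq:h} give
\begin{equation}\label{eq:rho}
|\rho_\Psi'|\leq2\sqrt{\rho_\Psi\tau_\Psi},\qquad \int\rho_\Psi=\norm{\Psi}^2,\qquad \int\tau_\Psi\leq\frac1N\langle\Psi,H_{N,0}\Psi\rangle .
\end{equation}
The interaction energy of $\Psi$ is $\frac{g(N-1)}2\int\rho_\Psi\,dw$. By~\eqref{eq:rho} we have $\norm{\rho_\Psi}_\infty\leq\norm{\Psi}\langle\Psi,H_{N,0}\Psi\rangle^{1/2}$, so this form is infinitesimally bounded with respect to $H_{N,0}$. Hence $H_{N,g}$ is self-adjoint, with the same form domain as $H_{N,0}$, and we may set
\[
Z_{N,T,g}=\Tr e^{-H_{N,g}/T},\qquad \Gamma_{N,T,g}=\frac{e^{-H_{N,g}/T}}{Z_{N,T,g}},\qquad \Gamma_{N,T,g}^{(k)}=\binom Nk\Tr_{k+1\to N}\Gamma_{N,T,g}.
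\]

The interaction of a classical field $u\in L^2\cap L^4$ is
\[
\cW(u)=\iint|u(x)|^2w(x-y)|u(y)|^2\,dx\,dy:=\int A_u\,dw,\qquad A_u(z)=\int|u(y+z)|^2|u(y)|^2\,dy .
\]
Convolution is continuous from $L^1\times L^1$ to $L^1$ and from $L^2\times L^2$ to $C_0(\R)$. Therefore
\begin{equation}\label{eq:A}
u\mapsto A_u\ \text{ is continuous from } L^2\cap L^4 \text{ to } L^1\cap C_0,\qquad \norm{A_u}_1=\norm{u}^4,\qquad\norm{A_u}_\infty\leq\norm{u}_4^4 .
\end{equation}
In particular $\cW$ is continuous on $L^2\cap L^4$, and $|\cW(u)|\leq C(\norm u^4+\norm u_4^4)$.

Let $(\xi_j)_{j\geq1}$ be independent random variables with law $\pi^{-1}e^{-|\xi|^2}d\xi$ on $\C$. The Gaussian measure $\mu_0$ on $\gh$ is the law of $\sum_j\lambda_j^{-1/2}\xi_ju_j$, and $\mu_{0,\Lambda}$ is its image under $P_\Lambda=\Id_{\{h\leq\Lambda\}}$. For $\Lambda\geq0$ let $f_\Lambda$ be the density of $\norm{(1-P_\Lambda)u}^2$ under $\mu_0$, so that $f_0$ is the density of $\norm u^2$. Each $f_\Lambda$ is bounded and continuous on $\R$, being the convolution of two exponential densities and a probability measure. The following definitions are those of~\cite{DR}.

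\begin{definition}[\textbf{Classical measures at fixed mass}]\label{def:meas}\mbox{}\\
The free measure $\mu_{0,m}$ is the weak limit, as $\Lambda\to\infty$, of
\[
d\mu_{0,m,\Lambda}(u)=\frac{f_\Lambda(m-\norm{u}^2)}{f_0(m)}\,d\mu_{0,\Lambda}(u).
\]
The interacting measure and its relative partition function are
\[
d\mu_{g,m}(u)=\frac1{z^r_m}e^{-\frac g{2m}\cW(u)}d\mu_{0,m}(u),\qquad z^r_m=\int e^{-\frac g{2m}\cW(u)}d\mu_{0,m}(u).
\]
\end{definition}

We check in Section~\ref{sec:meas} that the limit exists and that $0<z_m^r<\infty$.

\subsection{Classical field limit}

The next statement contains~\cite[Theorem~2.5]{DR}.

\begin{theorem}[\textbf{Convergence of the canonical ensemble}]\label{thm:main}\mbox{}\\
Let $2<s\leq\infty$, let $w$ satisfy Assumption~\ref{asum:w}, and fix $m>0$ and $g\geq0$. Let $N,T\to\infty$ with $N/T\to m$. Then
\begin{equation}\label{eq:main ener}
-\log Z_{N,T,g}+\log Z_{N,T,0}\longrightarrow-\log z^r_m ,
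\end{equation}
and for every $k\geq1$
\begin{equation}\label{eq:main DM}
\frac{k!}{T^k}\Gamma_{N,T,g}^{(k)}\longrightarrow\int\proj{u^{\otimes k}}\,d\mu_{g,m}(u)
\end{equation}
in the norm of the trace class $\gS^1(\gh^k)$. In particular $\mu_{g,m}$ is the de Finetti measure of the states $\Gamma_{N,T,g}$ at scale $T^{-1}$, as defined in~\cite[Definition~4.1]{LNR15}.
\end{theorem}

The proof also approximates the whole $N$-body state in trace norm, see~\eqref{eq:full state}. From now on $T=T_N$ is any sequence with $N/T\to m$, the number $N$ is large, and $C$ denotes constants independent of $N$.

\subsection{Strategy and tools}

In Sections~\ref{sec:meas} and~\ref{sec:free} we write $\Gamma_{N,T,0}$ as a weighted average of projections $\proj{\phi_N^{\otimes N}}$, where $\phi_N$ is a random unit vector converging to the normalized classical field. In Section~\ref{sec:up} we insert the classical Gibbs factor in this average, which gives a trial state and a free-energy upper bound. In Section~\ref{sec:low} the same average gives the matching lower bound. The trial state is thus an approximate minimizer, and Pinsker's inequality forces it to be close to $\Gamma_{N,T,g}$. This last argument is used in~\cite{LNR21,DNN}, among others.

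We rely on three general facts. For states (non-negative operators of trace one) we denote the relative entropy by $\cH(\Xi,\Gamma)=\Tr[\Xi(\log\Xi-\log\Gamma)]$.

\medskip
\noindent\textbf{Monotonicity of the relative entropy} (\cite{Uhl}, \cite[Chapter~5]{OP}). Let $\nu$ be a probability measure, $\omega\mapsto\psi_\omega$ a measurable family of unit vectors, and $f\geq0$ with $\int f\,d\nu=1$. Then
\begin{equation}\label{eq:mono}
\cH\left(\int\proj{\psi_\omega}\,f\,d\nu\,,\int\proj{\psi_\omega}\,d\nu\right)\leq\int f\log f\,d\nu .
\end{equation}
This is monotonicity under the unital completely positive map $B\mapsto\langle\psi_\omega,B\psi_\omega\rangle\in L^\infty(\nu)$.

\medskip
\noindent\textbf{Pinsker's inequality} (\cite[Chapter~5]{OP}). For any two states,
\begin{equation}\label{eq:Pinsker}
\tfrac12\norm{\Xi-\Gamma}_{\gS^1}^2\leq\cH(\Xi,\Gamma).
\end{equation}

\medskip
\noindent\textbf{The Golden-Thompson inequality} (\cite[Chapter~8]{Sim}). If $H$ and $B$ are self-adjoint, with $e^{-H}$ trace-class and $B$ bounded, then
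\begin{equation}\label{eq:GT}
\Tr e^{-H-B}\leq\Tr\left[e^{-H}e^{-B}\right].
\end{equation}

\subsection{Extensions}

The same proof gives two further results.

\medskip
\noindent\textbf{Other traps.} Theorem~\ref{thm:main} holds for any $h>0$ satisfying~\eqref{eq:h}.

\medskip
\noindent\textbf{Shrinking interactions.} In $H_{N,g}$ one may replace $w_1$ by even measures $w_{1,N}$ of uniformly bounded total variation, converging to $w_1$ against $C_0(\R)$. Indeed, our estimates involve $w_1$ only through $\norm{w_1}_{\mathcal M}$, and in the two limits~\eqref{eq:weights} and~\eqref{eq:VN} it is tested against a sequence that converges in $C_0(\R)$. This covers $N^\beta w(N^\beta x)$ for any even $w\in L^1(\R)$ and any $\beta>0$, with the local cubic NLS measure as the limit. The case $\beta>1$ was raised as a question in~\cite[Section~2.4]{DR}.

\section{The Gaussian measure on spheres}\label{sec:meas}

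We impose the mass constraint by solving it for the modulus of the lowest mode, a substitution which appears in finite dimension in the proof of~\cite[Lemma~3.4]{DR}. It is convenient to treat the quantum and classical covariances at once. For $0<T<\infty$ set
\[
\lambda_j^T=T\big(e^{\lambda_j/T}-1\big)\geq\lambda_j+\frac{\lambda_j^2}{2T},\qquad\text{and}\qquad\lambda_j^\infty=\lambda_j .
\]
For $0<T\leq\infty$ let $\mu_0^T$ be the law of $\sum_{j\geq1}(\lambda_j^T)^{-1/2}\xi_ju_j$, so that $\mu_0^\infty=\mu_0$, and let
\[
v_T=\sum_{j\geq2}(\lambda_j^T)^{-1/2}\xi_ju_j .
\]
For $r>0$ define a random field, its normalization and a random weight by
\begin{gather*}
U_T(r)=\sqrt{(r-\norm{v_T}^2)_+}\;\frac{\xi_1}{|\xi_1|}\,u_1+v_T,\qquad \phi_T(r)=\frac{U_T(r)}{\norm{U_T(r)}},\\
q_T(r)=\lambda_1^T\,e^{-\lambda_1^T(r-\norm{v_T}^2)}\,\Id_{\{\norm{v_T}^2<r\}} .
\end{gather*}
Note that $\norm{U_T(r)}^2\geq r$, with equality whenever $q_T(r)\neq0$. The variable $|\xi_1|^2/\lambda_1^T$ has density $\lambda_1^Te^{-\lambda_1^Tt}$ on $t>0$ and is independent of $(\xi_1/|\xi_1|,v_T)$. The substitution $r=t+\norm{v_T}^2$ thus gives
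\begin{equation}\label{eq:disint}
\int F\,d\mu_0^T=\int_0^\infty\E\big[q_T(r)F(U_T(r))\big]\,dr
\end{equation}
for every bounded measurable $F$. We abbreviate
\[
q=q_\infty(m),\qquad\phi=\phi_\infty(m).
\]

\begin{proposition}[\textbf{Formula for the conditioned measure}]\label{pro:meas}\mbox{}\\
We have $f_0(m)=\E[q]>0$. The measure $\mu_{0,m}$ exists and is given by
\begin{equation}\label{eq:mu0m}
\int F\,d\mu_{0,m}=\frac{\E\big[q\,F(\sqrt m\,\phi)\big]}{\E[q]} .
\end{equation}
\end{proposition}

\begin{proof}
Let $b$ be bounded and continuous on $P_\Lambda\gh$. Apply~\eqref{eq:disint} to $\Id_I(\norm u^2)\,b(P_\Lambda u)$, with $I$ an arbitrary interval. Since $P_\Lambda u$ and $(1-P_\Lambda)u$ are independent under $\mu_0$, we find for almost every $r>0$
\[
\int b(u)f_\Lambda(r-\norm u^2)\,d\mu_{0,\Lambda}(u)=\E\big[q_\infty(r)\,b(P_\Lambda U_\infty(r))\big].
\]
Both sides are continuous in $r$ by dominated convergence, because $f_\Lambda$ is bounded and continuous and the law of $\norm{v_\infty}^2$ has no atom. The identity therefore holds at $r=m$. For $b=1$ it reads $f_0(m)=\E[q]$.

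Choose $J$ with $\sum_{j>J}\lambda_j^{-1}<m/2$. The events $\sum_{j>J}|\xi_j|^2/\lambda_j<m/2$ and $\sum_{2\leq j\leq J}|\xi_j|^2/\lambda_j<m/2$ are independent and have positive probability, the first by Markov's inequality. On their intersection $q>0$, so $\E[q]>0$.

For general $b$, the identity at $r=m$ says that $\mu_{0,m,\Lambda}$ is the image under $P_\Lambda$ of the probability measure on the right of~\eqref{eq:mu0m}. Since $P_\Lambda u\to u$ for every $u\in\gh$, these images converge weakly to that measure.
\end{proof}

To control the fields pointwise we use, for $J\geq1$,
\begin{equation}\label{eq:GJ}
G_J(x):=\sum_{j>J}\frac{|u_j(x)|^2}{\lambda_j}\leq\lambda_{J+1}^{-1/2}.
\end{equation}
To see this, fix $x$ and let $f=\sum_{J<j\leq M}\lambda_j^{-1}\overline{u_j(x)}\,u_j$. Then $f(x)=\langle f,hf\rangle$ is a partial sum of $G_J(x)$, and $|f(x)|^2\leq\norm f\,\norm{f'}\leq\lambda_{J+1}^{-1/2}\langle f,hf\rangle$.

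In the next lemma the low modes are controlled by the mass, as in~\cite{Bou}. Jensen's inequality reduces the high modes to one Gaussian variable at each point.

\begin{lemma}[\textbf{Exponential moments of the $L^4$ norm}]\label{lem:exp}\mbox{}\\
For every $t>0$,
\[
\sup_{0<T\leq\infty}\ \sup_{r\geq m/2}\ \E\exp\left(t\norm{\phi_T(r)}_4^4\right)<\infty .
\]
\end{lemma}

\begin{proof}
Write $\varphi=\phi_T(r)$. By~\eqref{eq:GJ} we may fix $J\geq1$ such that $G_J\leq m/(8t)$. The function $L=\sum_{j\leq J}|u_j|^2$ is bounded and has integral $J$. Split $\varphi$ into its first $J$ modes and the rest. As $\norm\varphi=1$ and $\norm{U_T(r)}^2\geq m/2$,
\[
|\varphi(x)|^2\leq2L(x)+Y(x),\qquad Y(x)=\frac4m\Big|\sum_{j>J}(\lambda_j^T)^{-1/2}\xi_ju_j(x)\Big|^2 .
\]
The variable $Y(x)$ is exponentially distributed, with mean $y(x)\leq\frac4mG_J(x)\leq\frac1{2t}$. Hence
\[
\E\big[e^{tY}\big]=\frac1{1-ty}\leq2,\qquad\E\big[Ye^{tY}\big]=\frac y{(1-ty)^2}\leq4y .
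\]
Jensen's inequality for the probability measure $|\varphi(x)|^2dx$ now yields
\[
\E\,e^{t\norm\varphi_4^4}\leq\E\int e^{t|\varphi|^2}|\varphi|^2\,dx\leq e^{2t\norm L_\infty}\int(4L+4y)\,dx\leq e^{2t\norm L_\infty}\Big(4J+\frac{16}m\Tr h^{-1}\Big).\qedhere
\]
\end{proof}

It follows from~\eqref{eq:A}, \eqref{eq:mu0m} and Lemma~\ref{lem:exp} that $\mu_{g,m}$ is well defined, with
\begin{equation}\label{eq:z}
z_m^r=\frac{\E\big[q\,e^{-\frac{gm}2\cW(\phi)}\big]}{\E[q]}\in(0,\infty).
\end{equation}

\section{The free canonical state as an average of product states}\label{sec:free}

The quantum counterpart of~\eqref{eq:mu0m} is obtained by taking $T$ finite and making the mass random. Let $R=R_{N,T}$ be independent of the $\xi_j$, with the Gamma density $T^{N+1}r^Ne^{-Tr}/N!$ on $r>0$. Set
\[
q_N=q_T(R),\qquad\phi_N=\phi_T(R),\qquad D_T=\prod_{j\geq1}\big(1-e^{-\lambda_j/T}\big)>0 .
\]
The following is the Glauber-Sudarshan formula in the $N$-particle sector, written in these variables.

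\begin{proposition}[\textbf{Exact formula for the free state}]\label{pro:free}\mbox{}\\
For all $N$ and $T$,
\begin{equation}\label{eq:free}
\boxed{\,TD_T\,e^{-H_{N,0}/T}=\E\Big[q_N\,\proj{\phi_N^{\otimes N}}\Big].}
\end{equation}
In particular $TD_TZ_{N,T,0}=\E[q_N]$.
\end{proposition}

\begin{proof}
By~\eqref{eq:disint}, applied to matrix elements, the right side equals
\begin{equation}\label{eq:free2}
\frac{T^{N+1}}{N!}\int e^{-T\norm u^2}\proj{u^{\otimes N}}\,d\mu_0^T(u).
\end{equation}
We compute this operator in the orthonormal occupation number basis $(e_{\mathbf n})$ of $\gh^N$, where $\mathbf n=(n_j)$ and $\sum_jn_j=N$. For $u=\sum_j\alpha_ju_j$ we have
\[
H_{N,0}\,e_{\mathbf n}=\Big(\sum_jn_j\lambda_j\Big)e_{\mathbf n},\qquad\langle e_{\mathbf n},u^{\otimes N}\rangle=\sqrt{N!}\,\prod_j\frac{\alpha_j^{n_j}}{\sqrt{n_j!}} .
\]
The off-diagonal entries of~\eqref{eq:free2} vanish on integrating over the phases of the $\alpha_j$. Since $T+\lambda_j^T=Te^{\lambda_j/T}$, the diagonal entries are
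\[
T\prod_j\int_0^\infty\frac{(Tt)^{n_j}}{n_j!}\,\lambda_j^Te^{-(T+\lambda_j^T)t}\,dt=T\prod_j\frac{\lambda_j^T}{T+\lambda_j^T}\Big(\frac T{T+\lambda_j^T}\Big)^{n_j}=TD_T\,e^{-\sum_jn_j\lambda_j/T}.\qedhere
\]
\end{proof}

\begin{lemma}[\textbf{Convergence of the fields and weights}]\label{lem:conv}\mbox{}\\
Let $N,T\to\infty$ with $N/T\to m$.
\begin{itemize}
\item[(1)] We have $0\leq q_N\leq C$ and $\PP(R<m/2)\leq e^{-N/6}$ for large $N$.
\item[(2)] In probability, $q_N\to q$ and $\phi_N\to\phi$ in $L^2\cap L^4$. In particular $\E[q_N]\to\E[q]$.
\item[(3)] If real random variables $V_N$ satisfy $|V_N|\leq C(1+\norm{\phi_N}_4^4)$ and $V_N\to V$ in probability, then
\[
\Id_{\{R\geq m/2\}}\,q_N\,e^{-V_N}\longrightarrow q\,e^{-V}\quad\text{in }L^1(\PP).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $q_N\leq\lambda_1^T\to\lambda_1$. Moreover $\PP(R<m/2)\leq e^{mT/2}\,\E[e^{-TR}]=e^{mT/2}\,2^{-N-1}$, and $\log2-1/2>1/6$.

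(2) The variable $R$ has mean $(N+1)/T$ and variance $(N+1)/T^2$, so $R\to m$ in probability. Next, $v_T(x)-v_\infty(x)$ is a centered complex Gaussian of variance
\[
S_T(x)=\sum_{j\geq2}\Big(\lambda_j^{-1/2}-(\lambda_j^T)^{-1/2}\Big)^2|u_j(x)|^2\leq G_1(x)\leq C .
\]
Each coefficient in this sum tends to $0$ and is at most $\lambda_j^{-1}$. By dominated convergence,
\[
\E\norm{v_T-v_\infty}^2=\int S_T\to0,\qquad\E\norm{v_T-v_\infty}_4^4=2\int S_T^2\to0 .
\]
The claim now follows from the formulas defining $q_T(R)$ and $\phi_T(R)$, because $\norm{v_\infty}^2\neq m$ almost surely and $\norm{U_\infty(m)}^2\geq m$.

(3) The left side converges in probability. It is bounded in $L^2(\PP)$, by Lemma~\ref{lem:exp} applied conditionally on $R$. Hence it converges in $L^1(\PP)$.
\end{proof}

\section{Upper bound on the free energy}\label{sec:up}

Set $\kappa=g(N-1)/(2T)$, which tends to $gm/2$. For a unit vector $\varphi$, the interaction energy of $\varphi^{\otimes N}$ is $T\kappa\,\cW(\varphi)$. Following~\cite{Lu}, we reweight~\eqref{eq:free} by the corresponding Gibbs factor:
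\[
F_N=\Id_{\{R\geq m/2\}}\,e^{-\kappa\cW(\phi_N)},\qquad z_N=\frac{\E[q_NF_N]}{\E[q_N]},\qquad
\boxed{\,\Xi_N=\frac{\E\big[q_NF_N\,\proj{\phi_N^{\otimes N}}\big]}{\E[q_NF_N]}.}
\]
Lemma~\ref{lem:conv} and~\eqref{eq:A} give
\begin{equation}\label{eq:weights}
q_NF_N\longrightarrow q\,e^{-\frac{gm}2\cW(\phi)}\quad\text{in }L^1(\PP),
\end{equation}
so that $z_N\to z_m^r$ by~\eqref{eq:z}.

\begin{proposition}[\textbf{Upper bound with a remainder}]\label{pro:up}\mbox{}\\
We have
\[
-\log\frac{Z_{N,T,g}}{Z_{N,T,0}}+\frac12\norm{\Xi_N-\Gamma_{N,T,g}}_{\gS^1}^2\leq-\log z_N .
\]
\end{proposition}

\begin{proof}
We first check that $\Xi_N$ has finite energy. On $\{R\geq m/2\}$,
\[
\langle\phi_N,h\phi_N\rangle\leq\lambda_1+\frac2m\sum_{j\geq2}\frac{\lambda_j}{\lambda_j^T}|\xi_j|^2\leq\lambda_1+\frac{4T}m\sum_{j\geq2}\frac{|\xi_j|^2}{\lambda_j}.
\]
The right side is in $L^2(\PP)$, and so is $F_N$ by Lemma~\ref{lem:exp}. Thus $\Tr[H_{N,0}\Xi_N]$ is finite, and hence so are $\Tr[H_{N,g}\Xi_N]$ and the entropy of $\Xi_N$. We may therefore write
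\begin{equation}\label{eq:Gibbs}
\cH(\Xi_N,\Gamma_{N,T,g})=\Tr[\Xi_N\log\Xi_N]+T^{-1}\Tr[H_{N,g}\Xi_N]+\log Z_{N,T,g},
\end{equation}
and likewise with $\Gamma_{N,T,0}$, $H_{N,0}$ and $Z_{N,T,0}$.

Let $d\nu=q_N\,d\PP/\E[q_N]$ and $f=F_N/z_N$. By Proposition~\ref{pro:free}, the states $\Gamma_{N,T,0}$ and $\Xi_N$ are the averages of $\proj{\phi_N^{\otimes N}}$ against $d\nu$ and $f\,d\nu$ respectively. Subtracting the two versions of~\eqref{eq:Gibbs} and using~\eqref{eq:mono}, we obtain
\begin{align*}
\cH(\Xi_N,\Gamma_{N,T,g})-\log\frac{Z_{N,T,g}}{Z_{N,T,0}}&=\cH(\Xi_N,\Gamma_{N,T,0})+\int\kappa\cW(\phi_N)\,f\,d\nu\\
&\leq\int\big(\log f+\kappa\cW(\phi_N)\big)f\,d\nu=-\log z_N .
\end{align*}
Pinsker's inequality~\eqref{eq:Pinsker} concludes the proof.
\end{proof}

\section{Lower bound on the free energy and conclusion}\label{sec:low}

\begin{proposition}[\textbf{Matching lower bound}]\label{pro:low}\mbox{}\\
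Under the assumptions of Theorem~\ref{thm:main},
\[
\limsup_{N\to\infty}\frac{Z_{N,T,g}}{Z_{N,T,0}}\leq z_m^r .
\]
\end{proposition}

For bounded $w$ one can apply~\eqref{eq:GT} directly, and Step~1 below is not needed. In general we first spend a little kinetic energy to soften the potential, in the spirit of Dyson's lemma~\cite{Dys}.

\begin{proof}
All errors are measured by the single parameter
\[
\theta=\Big(\sum_{j\geq1}\frac1{\lambda_j+T}\Big)^{1/3}.
\]
We have $\theta\to0$ because $\Tr h^{-1}<\infty$, and $\theta^2T\to\infty$ because $\theta^3\geq(\lambda_1+T)^{-1}$.

\medskip
\noindent\textbf{Step 1. Smoothing the interaction by raising the temperature.}
Let $\ell=(\theta T)^{-1}$, which tends to $0$, and $\chi=\ell^{-1}\Id_{[-\ell/2,\ell/2]}$. For $\Psi$ in the form domain, \eqref{eq:rho} gives $|\rho_\Psi'|\leq\frac\theta\ell\rho_\Psi+\frac\ell\theta\tau_\Psi$. Hence, for every $z\in\R$,
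\[
\big|\rho_\Psi(z)-\chi*\rho_\Psi(z)\big|\leq\int_{z-\ell/2}^{z+\ell/2}|\rho_\Psi'|\leq\theta\,\chi*\rho_\Psi(z)+\frac{\langle\Psi,H_{N,0}\Psi\rangle}{\theta^2TN}.
\]
Integrating against $\frac{g(N-1)}2|w_1|$, we obtain the form inequality
\begin{equation}\label{eq:smooth}
\frac{H_{N,g}}T\geq\frac{H_{N,0}}{T'}+B,\qquad B=\frac g{NT}\sum_{i<j}\widetilde w(x_i-x_j),
\end{equation}
where
\[
\widetilde w=\chi*\big(w_1-\theta|w_1|\big)+w_2,\qquad\frac1{T'}=\frac1T\Big(1-\frac{g\norm{w_1}_{\mathcal M}}{2\theta^2T}\Big).
\]
The new potential is even. For every unit vector $\varphi$ it satisfies, by~\eqref{eq:A},
\begin{equation}\label{eq:wtilde}
\norm{\widetilde w}_\infty\leq C\theta N,\qquad\int A_\varphi|\widetilde w|\leq C\big(1+\norm\varphi_4^4\big).
\end{equation}
The new temperature satisfies $0\leq T'-T\leq C\theta^{-2}$, so $N/T'\to m$. Using $e^x-1\geq x+x^2/2$ we find
\[
0\leq\log\frac{D_T}{D_{T'}}=\sum_j\int_T^{T'}\frac{\lambda_j\,dt}{t^2(e^{\lambda_j/t}-1)}\leq\sum_j\frac{T'-T}{T+\lambda_j/2}\leq2(T'-T)\theta^3\leq C\theta .
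\]
Thus the prefactor in~\eqref{eq:free} is asymptotically unchanged:
\begin{equation}\label{eq:prefactor}
\frac{TD_T}{T'D_{T'}}\longrightarrow1 .
\end{equation}

\medskip
\noindent\textbf{Step 2. Exponential moments in a product state.}
We use Hoeffding's pairing argument~\cite[Section~5]{Hoe}. With $n=\lfloor N/2\rfloor$, the function $B$ is an average over permutations of sums over disjoint pairs:
\[
B=\frac1{N!}\sum_{\sigma}\frac\kappa n\sum_{i=1}^n\widetilde w\big(x_{\sigma(2i-1)}-x_{\sigma(2i)}\big).
\]
Let $\norm\varphi=1$. Under the probability density $|\varphi^{\otimes N}|^2$, the $n$ differences in the inner sum are independent, each with density $A_\varphi$. By convexity of the exponential,
\[
\big\langle\varphi^{\otimes N},e^{-B}\varphi^{\otimes N}\big\rangle\leq\Big(\int A_\varphi\,e^{-\kappa\widetilde w/n}\Big)^n .
\]
By~\eqref{eq:wtilde} we have $\kappa|\widetilde w|/n\leq C\theta\leq1$. Using $e^{-x}\leq1-x+x^2$ for $|x|\leq1$, and then $1+y\leq e^y$, we deduce
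\begin{equation}\label{eq:Hoeffding}
\big\langle\varphi^{\otimes N},e^{-B}\varphi^{\otimes N}\big\rangle\leq e^{-V_N(\varphi)},\qquad V_N(\varphi):=\kappa\int A_\varphi\widetilde w-\frac{\kappa^2}n\int A_\varphi\widetilde w^{\,2}.
\end{equation}
Again by~\eqref{eq:wtilde} and~\eqref{eq:A}, we have $|V_N(\varphi)|\leq C(1+\norm\varphi_4^4)$ and
\begin{equation}\label{eq:VN expand}
V_N(\varphi)=\kappa\int\chi*A_\varphi\,dw_1+\kappa\int A_\varphi w_2+O\big(\theta(1+\norm\varphi_4^4)\big).
\end{equation}

\medskip
\noindent\textbf{Step 3. Averaging over the field.}
Let $R',q_N',\phi_N'$ be the variables of Section~\ref{sec:free} at temperature $T'$. Lemma~\ref{lem:conv} applies to them, since $N/T'\to m$. The inequality~\eqref{eq:smooth}, the min-max principle and~\eqref{eq:GT} give
\[
Z_{N,T,g}\leq\Tr\big[e^{-H_{N,0}/T'}e^{-B}\big].
\]
Inserting~\eqref{eq:free}, at temperature $T'$ here and at temperature $T$ in $Z_{N,T,0}$, we get
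\[
\frac{Z_{N,T,g}}{Z_{N,T,0}}\leq\frac{TD_T}{T'D_{T'}}\;\frac{\E\Big[q_N'\big\langle(\phi_N')^{\otimes N},e^{-B}(\phi_N')^{\otimes N}\big\rangle\Big]}{\E[q_N]} .
\]
On $\{R'\geq m/2\}$ we use~\eqref{eq:Hoeffding}. On the complement we use $|B|\leq C\theta N$ and Lemma~\ref{lem:conv}~(1). The expectation in the numerator is therefore at most
\begin{equation}\label{eq:numerator}
\E\Big[\Id_{\{R'\geq m/2\}}\,q_N'\,e^{-V_N(\phi_N')}\Big]+Ce^{C\theta N-N/6},
\end{equation}
and the last term tends to $0$.

By Lemma~\ref{lem:conv}~(2) and~\eqref{eq:A}, we have $A_{\phi_N'}\to A_\phi$ in $L^1\cap C_0$, in probability. As $A_\phi$ is uniformly continuous and $\ell\to0$, also $\chi*A_{\phi_N'}\to A_\phi$ in $C_0$, in probability. It follows from~\eqref{eq:VN expand} that
\begin{equation}\label{eq:VN}
V_N(\phi_N')\longrightarrow\frac{gm}2\cW(\phi)\quad\text{in probability.}
\end{equation}
By Lemma~\ref{lem:conv}~(3), the quantity~\eqref{eq:numerator} converges to $\E[q\,e^{-\frac{gm}2\cW(\phi)}]=z_m^r\,\E[q]$. Together with~\eqref{eq:prefactor} and $\E[q_N]\to\E[q]>0$, this proves the proposition.
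\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $z_N\to z_m^r$, Propositions~\ref{pro:up} and~\ref{pro:low} imply both~\eqref{eq:main ener} and
\begin{equation}\label{eq:full state}
\norm{\Gamma_{N,T,g}-\Xi_N}_{\gS^1(\gh^N)}\longrightarrow0 .
\end{equation}
Fix $k\geq1$. The projections $\proj{\phi_N^{\otimes k}}$ have trace norm one and converge to $\proj{\phi^{\otimes k}}$ in $\gS^1$, in probability. With~\eqref{eq:weights} and~\eqref{eq:mu0m} this gives
\[
\Tr_{k+1\to N}\Xi_N=\frac{\E\big[q_NF_N\proj{\phi_N^{\otimes k}}\big]}{\E[q_NF_N]}\longrightarrow\frac{\E\big[q\,e^{-\frac{gm}2\cW(\phi)}\proj{\phi^{\otimes k}}\big]}{\E\big[q\,e^{-\frac{gm}2\cW(\phi)}\big]}=\frac1{m^k}\int\proj{u^{\otimes k}}\,d\mu_{g,m}(u)
\]
in $\gS^1(\gh^k)$. Partial traces do not increase the trace norm, so by~\eqref{eq:full state} the operator $\Tr_{k+1\to N}\Gamma_{N,T,g}$ has the same limit. Multiplying by $k!\binom NkT^{-k}\to m^k$ proves~\eqref{eq:main DM}.

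The last assertion is a reformulation of~\eqref{eq:main DM}. Since $N/T$ is bounded, \cite[Theorem~4.2]{LNR15} states that every subsequence has a further subsequence with a de Finetti measure $\nu$, whose moments $\int\proj{u^{\otimes k}}\,d\nu$ are the weak limits of $k!\,T^{-k}\Gamma^{(k)}_{N,T,g}$. These moments are those of $\mu_{g,m}$. Taking traces shows that $\nu$ lives on $\{\norm u^2=m\}$, and $\nu$ is invariant under constant phases because the particle number is fixed. On each $P_\Lambda\gh$ the images of $\nu$ and $\mu_{g,m}$ thus have compact support and agree on all polynomials. Hence $\nu=\mu_{g,m}$, whatever the subsequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994), 1--26.

\bibitem{DNN} A.~Deuchert, P.~T.~Nam and M.~Napi\'orkowski, \emph{The Gibbs state of the mean-field Bose gas}, arXiv:2501.19396.

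\bibitem{DR} V.~D.~Dinh and N.~Rougerie, \emph{From bosonic canonical ensembles to non-linear Gibbs measures}, arXiv:2412.13597, version of March 2026.

\bibitem{Dys} F.~J.~Dyson, \emph{Ground-state energy of a hard-sphere gas}, Phys. Rev. 106 (1957), 20--26.

\bibitem{FKSS17} J.~Fr\"ohlich, A.~Knowles, B.~Schlein and V.~Sohinger, \emph{Gibbs measures of nonlinear Schr\"odinger equations as limits of many-body quantum states in dimensions $d\leq3$}, Comm. Math. Phys. 356 (2017), 883--980.

\bibitem{FKSS22} J.~Fr\"ohlich, A.~Knowles, B.~Schlein and V.~Sohinger, \emph{The mean-field limit of quantum Bose gases at positive temperature}, J. Amer. Math. Soc. 35 (2022), 955--1030.

\bibitem{Gla} R.~J.~Glauber, \emph{Coherent and incoherent states of the radiation field}, Phys. Rev. 131 (1963), 2766--2788.

\bibitem{HS} S.~Heller and W.~T.~Strunz, \emph{Stochastic field equation for the canonical ensemble of a Bose gas}, arXiv:0809.1002.

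\bibitem{Hoe} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{LNR15} M.~Lewin, P.~T.~Nam and N.~Rougerie, \emph{Derivation of nonlinear Gibbs measures from many-body quantum mechanics}, J. \'Ec. polytech. Math. 2 (2015), 65--115.

\bibitem{LNR21} M.~Lewin, P.~T.~Nam and N.~Rougerie, \emph{Classical field theory limit of many-body quantum Gibbs states in 2D and 3D}, Invent. Math. 224 (2021), 315--444.

\bibitem{Lia1} H.~Liang, \emph{Nonlocal cubic density Gibbs measures from bosonic Gibbs states with three-body interactions}, arXiv:2607.23041.

\bibitem{Lia2} H.~Liang, \emph{An upper-symbol approach to $\Phi^4_d$ limits of Bose gases}, arXiv:2609.26518.

\bibitem{Lu} L.~L\"u, \emph{Focusing Hartree Gibbs measures from grand-canonical Bose gases in two and three dimensions}, arXiv:2612.24610.

\bibitem{LNZ} L.~L\"u, P.~T.~Nam and R.~Zhu, \emph{Derivation of the focusing $\Phi^6_1$ measure in the optimal mass regime from many-body quantum Gibbs states}, arXiv:2605.25755.

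\bibitem{OQ} T.~Oh and J.~Quastel, \emph{On invariant Gibbs measures conditioned on mass and momentum}, J. Math. Soc. Japan 65 (2013), 13--35.

\bibitem{OP} M.~Ohya and D.~Petz, \emph{Quantum Entropy and Its Use}, Springer, 1993.

\bibitem{RS} A.~Rout and V.~Sohinger, \emph{A microscopic derivation of Gibbs measures for the 1D focusing cubic nonlinear Schr\"odinger equation}, arXiv:2206.03392.

\bibitem{Sim} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{Sud} E.~C.~G.~Sudarshan, \emph{Equivalence of semiclassical and quantum mechanical descriptions of statistical light beams}, Phys. Rev. Lett. 10 (1963), 277--279.

\bibitem{Uhl} A.~Uhlmann, \emph{Relative entropy and the Wigner-Yanase-Dyson-Lieb concavity in an interpolation theory}, Comm. Math. Phys. 54 (1977), 21--32.

\end{thebibliography}

\end{document}
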